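# A short proof of the distance theorem for inhomogeneous random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernandez proved a small ball estimate for the distance from a random vector in $\mathbb R^n$ to the span of $n-d$ others, for $d\le\lambda n/\log n$, without assuming identically distributed entries. We give a short, self-contained proof, in which one volume inequality replaces all nets and rounding arguments. When the random vector has second moment $O(n)$, the same proof gives the range $d\le\lambda n$.

## 1. Introduction

Write $|\cdot|$ for the Euclidean norm, $P_F$ for the orthogonal projection onto $F$, and
$$\mathcal L(Z,t)=\sup_z\mathbb P(|Z-z|\le t).$$
Fix $b\in(0,1)$ and $K\ge1$. A random vector or matrix is *admissible* if its entries $\xi$ are independent and satisfy $\sup_x\mathbb P(|\xi-x|<1)\le b$.

**Theorem.** *There are $C,c,\lambda>0$, depending only on $b$ and $K$, with the following property. Let $d\ge1$, and let $A\in\mathbb R^{n\times(n-d)}$ and $X\in\mathbb R^n$ be independent and admissible, with*
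$$\mathbb E\|A\|_{HS}^2\le Kn^2,\qquad d\,\log\Big(2+\frac{\mathbb E|X|^2}{n}\Big)\le\lambda n. \tag{1}$$
*Let $H$ be the column span of $A$. Then*
$$\mathcal L\big(P_{H^\perp}X,\;t\sqrt d\big)\le (Ct)^d+e^{-cn}\qquad\text{for all }t\ge0. \tag{2}$$
*Moreover, with probability at least $1-e^{-cn}$ over $A$, the bound (2) holds conditionally on $A$.*

### Previous results

Rudelson and Vershynin [RV1, RV2] proved (2) for i.i.d. subgaussian entries and $d\le\lambda n$. Livshyts [L] allowed heavy tails but kept identical distribution assumptions. Livshyts, Tikhomirov and Vershynin [LTV] removed those assumptions for $d=1$.

Fernandez [F, Theorem 1.1] obtained (2) for admissible $A$ and $X$, under the Hilbert–Schmidt assumption, when
$$\mathbb E|X|^2\le c_1n^2\qquad\text{and}\qquad d\le\lambda n/\log n.$$
This is the best result I know of in this generality, and it is the range used in the recent paper [FP]. I know of no other proof.

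### What is new

The theorem contains Fernandez's, with $c_1=1$, because $\log(2+n)\le2\log n$ for $n\ge2$. When $\mathbb E|X|^2=O(n)$, it allows $d$ proportional to $n$, which overcomes the obstacle described in the closing remark of [F]. When $\mathbb E|X|^2$ has order $n^2$, our range is still of order $n/\log n$.

The main contribution is the proof. The argument in [F] develops a randomized logarithmic least common denominator, discards columns of large variance, and runs a recursion over nested submatrices. It also imports from [L, LTV] random rounding, a net of lattice nets, a deviation bound for the regularized Hilbert–Schmidt norm, invertibility on compressible vectors, and a lattice counting theorem.

We use none of these results. Two observations make this possible.

1. A kernel vector is surrounded by a large volume of approximate kernel vectors. Fubini's theorem can therefore replace the union bound over a net (Lemma 1).
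2. If the resonant frequencies of each random vector are dilated according to its second moment, then $X$ and all columns of $A$ can be treated at once. We take a shortest kernel vector in the union of these sets (Proposition 5).

Only textbook inequalities and the Fourier transform of the Gaussian are used without proof.

### Ideas taken from earlier work

The general plan, which balances the size of a set of structured vectors against their small ball probability, comes from [RV1, RV2]. Shrinking a box along the long columns of a matrix comes from [RT, L]. The function $\|\cdot\|_Z$ below is essentially the one in [TV, LTV]. Showing by averaging that structured vectors are rare comes from [T, LTV], and continuous versions for i.i.d. discrete matrices appear in [HSW, G]. The use of Hölder's inequality over disjoint bases follows Halász's method [H]; see also [FJZ].

### Conventions

Put $m=n-d$, $M=A^{\mathsf T}$ and $E=\ker M=H^\perp$. Let $Y_1,\dots,Y_m$ be the rows of $M$.

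Constants $C,c>0$ depend only on $b,K$ and may change from line to line. In particular, they do not depend on the parameter $h$ until it is fixed at the end of Section 4. The constant $\lambda$ is chosen last. Since (1) gives $1\le d\le2\lambda n$, we may assume that $n$ is large and $d/n$ is small. In particular $m\ge n/2$.

## 2. Volume in place of nets

**Lemma 1.** *Let $S\subset\mathbb R^n$ be bounded, let $h,L>0$, and put $Q=(-h,h)^n$. Then*
$$\mathbb P(E\cap S\ne\emptyset)^2\le 2e^{Kn/L^2}\cdot\frac{\operatorname{vol}(S+Q)}{\operatorname{vol}Q}\cdot\sup_{y\in S+Q}\mathbb P(|My|\le Lhn).$$

The set $S+Q$ is open and the proof bounds outer probability, so $S$ may be arbitrary.

*Proof.* Put $\beta_j=1+|Me_j|^2/(L^2n)$ and $\Delta=\prod_{j\le n}\beta_j\ge1$. The columns of $M$ are independent, so $\mathbb E\Delta\le e^{Kn/L^2}$.

Fix $M$. The box $B=\{w:|w_j|<h/\sqrt{\beta_j}\text{ for all }j\}$ lies in $Q$ and has volume $\Delta^{-1/2}\operatorname{vol}Q$. The average of $|Mw|^2$ over $B$ is
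$$\frac{h^2}{3}\sum_j\frac{|Me_j|^2}{\beta_j}\le\frac{(Lhn)^2}{3}.$$
Hence $|Mw|\le Lhn$ on at least half of $B$. If $v\in E\cap S$, then $M(v+w)=Mw$, and therefore
$$W:=\frac{\operatorname{vol}\{y\in S+Q:|My|\le Lhn\}}{\operatorname{vol}Q}\ge\frac1{2\sqrt\Delta}\ge\frac1{2\Delta}.$$
By Cauchy–Schwarz,
$$\mathbb P(E\cap S\neq\emptyset)\le\mathbb E\sqrt{2\Delta W}\le\sqrt{2\,\mathbb E\Delta\cdot\mathbb EW}.$$
Fubini's theorem applied to $\mathbb EW$ finishes the proof. ∎

Call a vector $y$ *$\delta$-spread* if $\|y\|_1\ge\delta\sqrt n\,|y|$. Call a subspace $\delta$-spread if all its vectors are.

**Lemma 2.** *There is $\delta=\delta(b,K)\in(0,1)$ such that $E$ is $2\delta$-spread with probability at least $1-2e^{-cn}$.*

*Proof.* Put $p=1-b$. For an admissible vector $Z$, write $\bar Z=Z-Z'$, where $Z'$ is an independent copy. Then
$$\mathbb P(|\bar Z_j|\ge1)\ge p. \tag{3}$$

Let $u$ be a unit vector. The variable $N=\sum_ju_j^2\mathbf 1_{\{|\bar Z_j|\ge1\}}$ lies in $[0,1]$ and has mean at least $p$. Thus $\mathbb P(N\ge p/2)\ge p/2$.

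Given all the $|\bar Z_j|$, the variable $\langle\bar Z,u\rangle$ is a Rademacher sum with variance $\sigma^2\ge N$ and fourth moment at most $3\sigma^4$. By Paley–Zygmund, its square is at least $\sigma^2/2$ with conditional probability at least $1/12$. Hence $\mathbb P(|\langle\bar Z,u\rangle|\ge\sqrt p/2)\ge p/24$, and so
$$\mathbb P\big(|\langle Z,u\rangle|\ge\sqrt p/4\big)\ge p/48.$$

Consequently there is $\eta=\eta(b)\in(0,1/2)$ such that $\mathbb Ee^{-\langle Y_i,y\rangle^2}\le e^{-10\eta^2}$ for all $i$ and all $|y|\ge1/2$. For these $y$, independence of the rows gives
$$\mathbb P(|My|\le\eta\sqrt n)\le e^{\eta^2n}\,\mathbb Ee^{-|My|^2}\le e^{-4\eta^2n}.$$

We apply Lemma 1 with
$$L=\frac{\sqrt K}{\eta},\qquad h=\frac{\eta}{L\sqrt n},\qquad\delta=\frac{\eta^5}{2L},\qquad S=\{v:|v|=1,\ \|v\|_1\le2\delta\sqrt n\}.$$
Every $y\in S+Q$ satisfies $|y|\ge1/2$ and $\sum_j(|y_j|-h)_+\le2\delta\sqrt n=\eta^4hn$. Therefore
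$$\operatorname{vol}(S+Q)\le e^{\eta^2n}\Big(\int_{\mathbb R}e^{-(|x|-h)_+/(\eta^2h)}\,dx\Big)^n=e^{\eta^2n}(1+\eta^2)^n\operatorname{vol}Q.$$
Since $Lhn=\eta\sqrt n$, Lemma 1 gives
$$\mathbb P(E\cap S\ne\emptyset)^2\le2e^{\eta^2n}\cdot e^{2\eta^2n}\cdot e^{-4\eta^2n}=2e^{-\eta^2n}.\qquad∎$$

This $\delta$ is fixed from now on.

## 3. A small ball estimate

For an admissible $Z\in\mathbb R^n$ with finite second moment, define
$$f_j(x)=\mathbb E\sin^2(x\bar Z_j),\qquad\|\theta\|_Z=\Big(\sum_jf_j(\theta_j)\Big)^{1/2},\qquad a_Z=\Big(1+\frac{2\,\mathbb E|Z|^2}{n}\Big)^{1/2}.$$
The function $\|\cdot\|_Z$ is even, though not homogeneous. It satisfies
$$\|\theta+w\|_Z\le\|\theta\|_Z+\|w\|_Z,\qquad\|w/a_Z\|_Z\le\sqrt n\,\|w\|_\infty. \tag{4}$$
The first inequality follows from $|\sin(x+y)|\le|\sin x|+|\sin y|$ and Minkowski's inequality. The second follows from $|\sin x|\le|x|$ and $\mathbb E|\bar Z|^2\le2\,\mathbb E|Z|^2$.

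Since $|\mathbb Ee^{2ixZ_j}|^2=1-2f_j(x)$, we also have
$$\big|\mathbb Ee^{2i\langle\theta,Z\rangle}\big|\le e^{-\|\theta\|_Z^2}. \tag{5}$$

**Lemma 3.** *For all $j$, all $r>0$ and all $\rho\ge1$,*
$$\int_{\mathbb R}e^{-rf_j(x)-x^2/\rho^2}\,dx\le\frac{C\rho}{\sqrt r}.$$

*Proof.* By (3) and Jensen's inequality,
$$e^{-rf_j(x)}\le\mathbb E\big[e^{-rp\sin^2(x\bar Z_j)}\ \big|\ |\bar Z_j|\ge1\big].$$
So it suffices to prove the bound with $e^{-rf_j(x)}$ replaced by $g(x)=e^{-rp\sin^2(ux)}$, where $|u|\ge1$ is fixed.

The function $g$ has period at most $\pi$. Its mean is at most $(rp)^{-1/2}$, because $|\sin x|\ge2|x|/\pi$ on $[-\pi/2,\pi/2]$. Its integral over any interval of length $\rho$ is therefore at most $(\rho+\pi)(rp)^{-1/2}\le5\rho(rp)^{-1/2}$. Now sum over the intervals $\pm[l\rho,(l+1)\rho]$, $l\ge0$, on which $e^{-x^2/\rho^2}\le e^{-l^2}$. ∎

**Lemma 4.** *Let $F$ be a fixed $\delta$-spread subspace of dimension $k$, where $1\le k\le\delta^2n/4$. Let $h,t>0$, and suppose that*
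$$\|\theta\|_Z\ge h\sqrt n\quad\text{for all }\theta\in F\text{ with }2\sqrt n\le|\theta|<h\sqrt n/t. \tag{6}$$
*Then for every $z\in\mathbb R^n$,*
$$\mathbb E\exp\big(-|P_F(Z-z)|^2/t^2\big)\le(Ct)^k+2^ke^{-h^2n/2}.$$

*Proof.* By the Fourier transform of the Gaussian and (5), the left side is at most
$$\Big(\frac t{\sqrt\pi}\Big)^k\int_Fe^{-\|\theta\|_Z^2-t^2|\theta|^2}\,d\theta.$$
If $|\theta|\ge2\sqrt n$, then by (6) one of $\|\theta\|_Z$ and $t|\theta|$ is at least $h\sqrt n$. The integrand is then at most $e^{-h^2n/2}e^{-t^2|\theta|^2/2}$, so this region contributes at most $2^{k/2}e^{-h^2n/2}$. It remains to prove
$$\int_{\theta\in F,\ |\theta|\le2\sqrt n}e^{-\|\theta\|_Z^2}\,d\theta\le C^k. \tag{7}$$

Put $r=\lfloor\delta^2n/(4k)\rfloor\ge\delta^2n/(8k)$. We claim that there are disjoint sets $I_1,\dots,I_r\subset\{1,\dots,n\}$ of size $k$ such that each coordinate map $F\to\mathbb R^{I_s}$ has Jacobian at least $(ck/n)^{k/2}$.

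Choose the indices one at a time. Let $U$ be the set of all indices used so far, so that $|U|\le\delta^2n/4$. Every unit vector $y\in F$ satisfies
$$\delta\sqrt n\le\|y\|_1\le\sqrt{|U|}+\sqrt n\Big(\sum_{j\notin U}y_j^2\Big)^{1/2},$$
and hence $\sum_{j\notin U}y_j^2\ge\delta^2/4$.

Let $I$ be the set under construction. Let $G$ be the orthogonal complement in $F$ of $\{P_Fe_j:j\in I\}$, which by induction has dimension $l=k-|I|$. Summing the last inequality over an orthonormal basis of $G$ gives $\sum_{j\notin U}|P_Ge_j|^2\ge\delta^2l/4$. So we can add to $I$ an index $j\notin U$ with $|P_Ge_j|^2\ge\delta^2l/(4n)$.

When $|I|=k$, the Jacobian is the volume of the parallelepiped spanned by the vectors $P_Fe_j$, $j\in I$. By Gram–Schmidt, this is the product of the chosen lengths $|P_Ge_j|$. It is thus at least $(\delta^2/(4n))^{k/2}\sqrt{k!}\ge(ck/n)^{k/2}$, which proves the claim.

Because the sets $I_s$ are disjoint, the integral in (7) is at most
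$$e^{4n/r}\int_F\prod_{s=1}^r\prod_{j\in I_s}e^{-f_j(\theta_j)-\theta_j^2/r}\,d\theta\le e^{4n/r}\prod_{s=1}^r\Big(\int_F\prod_{j\in I_s}e^{-rf_j(\theta_j)-\theta_j^2}\,d\theta\Big)^{1/r},$$
by Hölder's inequality. In the $s$-th integral, change variables to $(\theta_j)_{j\in I_s}$ and apply Lemma 3 with $\rho=1$. The result is at most
$$e^{4n/r}\Big(\frac n{ck}\Big)^{k/2}\Big(\frac C{\sqrt r}\Big)^k.$$
Since $n/r\le8k/\delta^2$, this proves (7). ∎

## 4. The kernel has no short resonant vector

For $h>0$, define the *resonant set* of $Z$ by
$$T_Z=\{\theta\in\mathbb R^n:\ |\theta|\ge\sqrt n,\ \|\theta\|_Z\le2h\sqrt n\},$$
and put
$$T=\bigcup_{Z\in\{X,Y_1,\dots,Y_m\}}a_ZT_Z,\qquad D_*=e^{h^2n/(4d)}.$$
The set $T$ is deterministic, since it depends only on the laws of these vectors. It is closed, and all its elements have length at least $\sqrt n$.

**Proposition 5.** *There is $h=h(b,K)\in(0,1)$ such that, with probability at least $1-e^{-cn}$, the kernel $E$ is $2\delta$-spread and contains no $v\in T$ with $|v|\le D_*\sqrt n$.*

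*Proof.* Let $0<h\le\delta/2$ and $Q=(-h,h)^n$. For $1\le D\le D_*$, let $S_D$ be the set of $2\delta$-spread vectors $v\in T$ such that
$$D\sqrt n\le|v|\le2D\sqrt n\qquad\text{and}\qquad sv\notin T\ \text{ whenever }|s|<1.$$
Suppose that $E$ is $2\delta$-spread and contains an element of $T$ of length at most $D_*\sqrt n$. Then a shortest vector of $E\cap T$ lies in $S_D$ for some $D\in\{1,2,4,\dots\}$ with $D\le D_*$. There are at most $n$ such values of $D$. By Lemma 2, it suffices to prove
$$\mathbb P(E\cap S_D\ne\emptyset)\le e^{-n}. \tag{8}$$
We estimate the two factors in Lemma 1.

**Volume.** We show that
$$\operatorname{vol}(S_D+Q)\le(CD)^n\operatorname{vol}Q. \tag{9}$$
Fix $Z\in\{X,Y_1,\dots,Y_m\}$ such that $S_D\cap a_ZT_Z$ is nonempty. Then $a_Z\le2D$, so $\rho:=3D/a_Z\ge1$.

If $y\in(S_D\cap a_ZT_Z)+Q$, then $\theta=y/a_Z$ satisfies $|\theta|\le\rho\sqrt n$, and (4) gives $\|\theta\|_Z\le3h\sqrt n$. By Lemma 3, the set of these $y$ has volume at most
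$$a_Z^n\,e^{10n}\int_{\mathbb R^n}e^{-\|\theta\|_Z^2/h^2-|\theta|^2/\rho^2}\,d\theta\le(Ca_Z\rho h)^n=(3CDh)^n.$$
Summing over the $m+1\le n$ choices of $Z$ proves (9).

**Probability.** We show that every $y\in S_D+Q$ satisfies
$$\mathbb P(|My|\le hn)\le C^n(h/D)^{n-d}. \tag{10}$$
Write $y=v+w$ with $v\in S_D$ and $w\in Q$. Since $|w|\le h\sqrt n\le\delta|v|/2$, we have $|y|\ge D\sqrt n/2$ and
$$\|y\|_1\ge\|v\|_1-\sqrt n\,|w|\ge\tfrac32\delta\sqrt n\,|v|\ge\delta\sqrt n\,|y|.$$
Thus the line $F=\mathbb Ry$ is $\delta$-spread.

Fix a row $Z=Y_i$, and put $a=a_Z$ and $t=ah\sqrt n/|y|\le2ah/D$. We check (6). A vector $\theta\in F$ with $2\sqrt n\le|\theta|<h\sqrt n/t$ has the form $\theta=sy/a$ with $|s|<1$. Then $|sv/a|\ge|\theta|-|w|\ge\sqrt n$. Since $sv\notin aT_Z$, it follows that $\|sv/a\|_Z>2h\sqrt n$. By (4),
$$\|\theta\|_Z\ge\|sv/a\|_Z-\|sw/a\|_Z\ge h\sqrt n.$$

So Lemma 4 applies with $k=1$. Since $a\ge1$, it gives
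$$\mathbb E\,e^{-\langle Z,y\rangle^2/(h^2n)}\le\mathbb E\,e^{-|P_FZ|^2/t^2}\le Ct+2e^{-h^2n/2}\le\frac{Cah}D.$$
The last step uses $D\le e^{h^2n/4}$, with $n$ large enough that $2e^{-h^2n/4}\le h$. By Markov's inequality and independence of the rows,
$$\mathbb P(|My|\le hn)\le e^n\,\mathbb E\,e^{-|My|^2/(h^2n)}\le e^n\Big(\frac{Ch}D\Big)^m\prod_{i=1}^ma_{Y_i}.$$
Finally, $\prod_ia_{Y_i}\le\exp\big(\sum_i\mathbb E|Y_i|^2/n\big)\le e^{Kn}$. This proves (10).

**Conclusion.** Apply Lemma 1 with $L=1$. By (9), (10) and $D^d\le e^n$,
$$\mathbb P(E\cap S_D\ne\emptyset)^2\le C^nD^n(h/D)^{n-d}=C^nh^{n-d}D^d\le\big(Ce\sqrt h\big)^n.$$
Here $C$ does not depend on $h$. Fixing $h$ small enough gives (8). ∎

## 5. Proof of the theorem

Take $h$ from Proposition 5, and let $\lambda\le h^2/8$. By (1),
$$a_X\le2+\mathbb E|X|^2/n\le e^{\lambda n/d}\le\sqrt{D_*}.$$
Condition on a matrix $A$ for which the conclusion of Proposition 5 holds. Since $\dim E\ge d$, we can choose a $d$-dimensional subspace $F\subset E$. It is $\delta$-spread, and $d\le\delta^2n/4$ if $\lambda$ is small.

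Let $\theta\in F$ satisfy $\sqrt n\le|\theta|\le\sqrt{D_*n}$. Then $a_X\theta\in E$ has length at most $D_*\sqrt n$, so $a_X\theta\notin T$. Hence $\|\theta\|_X>2h\sqrt n$. This verifies (6) for $Z=X$ and every $t\ge t_0:=D_*^{-1/2}$.

For such $t$ and any $z\in\mathbb R^n$, Markov's inequality and Lemma 4 give
$$\mathbb P_X\big(|P_EX-z|\le t\sqrt d\big)\le\mathbb P_X\big(|P_F(X-z)|\le t\sqrt d\big)\le e^d\big((Ct)^d+2^de^{-h^2n/2}\big).$$
For $t<t_0$, use the bound at $t_0$, noting that $t_0^d=e^{-h^2n/8}$. Thus for all $t\ge0$,
$$\sup_z\mathbb P_X\big(|P_EX-z|\le t\sqrt d\big)\le(Ct)^d+C^de^{-h^2n/8}\le(Ct)^d+e^{-h^2n/16}.$$
The last inequality holds when $\lambda$ is small enough, because $d\le2\lambda n$.

This is the conditional statement. Averaging over $A$ adds the failure probability in Proposition 5, and (2) follows after decreasing $c$. ∎
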